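\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A Common Triangular Number]{Representing Sets with a Common Triangular Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gauss, each element of a set $S$ of positive integers is a sum $T_x+T_y+T_z$ of three triangular numbers. We show that if $S\subseteq[X,2X]$ has $K\geq2$ elements, then a single value of $z$ serves for at least $c\sqrt{K/\log K}$ of them. The constant $c>0$ is absolute and effective, so the bound does not depend on $X$. This is deduced from a theorem on simultaneous representation by positive ternary quadratic forms with congruence conditions, which produces integral solutions to systems of $m$ quadratic equations in $2m+1$ unknowns with $m$ arbitrarily large. The Generalized Riemann Hypothesis is not assumed.
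\end{abstract}
\maketitle

\section{Introduction}

Write $T_x:=\frac{x(x+1)}{2}$ for $x\in\Z$. The first case of Fermat's assertion about polygonal numbers was settled by Gauss.

\begin{theorem*}[Gauss, 1796]
The equation $n=T_x+T_y+T_z$ is soluble for each integer $n\geq0$.
\end{theorem*}

Kane \cite{Kane} studied which weighted sums of triangular numbers represent a given set $S$, and proved that a finite subset of $S$ always decides the matter. The difficulty in finding this subset lies in the sums with three terms. For these one has the local-global principle of Duke and Schulze-Pillot \cite{DSP}, whose proof used Siegel's ineffective bound for class numbers, and Kane's algorithm therefore assumes the Generalized Riemann Hypothesis. Siegel's bound can now be replaced by the following recent result.

\begin{theorem*}[OpenAI \cite{QRH}]
No Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.
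\end{theorem*}

The theorems of Gauss and of Duke and Schulze-Pillot represent the elements of $S$ one at a time. In this paper we will represent many of them at once, with a common value of one variable. That is, we will consider the system
\begin{equation}\label{system}
n_i=T_{x_i}+T_{y_i}+T_z\qquad(1\leq i\leq m)
\end{equation}
of $m$ quadratic equations in $2m+1$ unknowns. This is far too few unknowns for the circle method to treat individual $n_i$. For instance, the results of Heath-Brown and Pierce \cite{HBP} on pairs of forms in five variables concern almost all pairs of values. Simple counting does not help either. For a given $n$, the $z$ which occur make up a proportion $(\log n)^{-1/2+o(1)}$ of their range, so the sets of $z$ belonging to a fixed number of large integers have room to be disjoint. Our main result shows that they always overlap.

\begin{theorem}\label{SetThm}
There is an effective absolute constant $c>0$ with the following property. If $S\subseteq[X,2X]$ is a set of $K\geq2$ positive integers, then there is an integer $z$ such that at least
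$$
c\sqrt{K/\log K}
$$
elements of $S$ have the form $T_x+T_y+T_z$.
\end{theorem}

Thus for every $m$ there is a $K$ such that any $K$ integers in a dyadic interval, however large, include $m$ for which \eqref{system} is soluble. We know of no earlier result of this kind even for $m=2$. Applying the theorem repeatedly, we see that all of $S$ can be represented using only $O(\sqrt{K\log K})$ values of $z$. Some restriction on the spread of $S$ is needed. Indeed, given $n$, the Chinese Remainder Theorem provides arbitrarily large $n'$ such that $n'-T_z$ is not a sum of two triangular numbers for any $T_z\leq n$.

The same argument finds bounded gaps between the indices which occur for a single integer, although the average gap tends to infinity.

\begin{theorem}\label{GapThm}
There is an effective absolute constant $c>0$ such that, for all integers $n$ and $H$ with $2\leq H\leq\sqrt n$, some block of $H$ consecutive integers contains at least $c\sqrt{H/\log H}$ values of $z$ for which $n=T_x+T_y+T_z$ is soluble.
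\end{theorem}

These results do not depend on the sum of three squares having class number one. Fix a positive definite integral binary quadratic form $B$, positive integers $b$ and $M$, and a coset $\Lambda$ of $M\Z^2$ in $\Z^2$. Let $\Lambda_p$ be its closure in $\Z_p^2$. We will ask when the polynomials
$$
m_i(z):=N_i-b(Mz+a_i)^2\qquad(N_i,a_i\in\Z)
$$
take values in $B(\Lambda)$. After completing squares, this includes every weighted sum of three triangular numbers. It also includes every positive ternary form, once $z$ is restricted to a suitable progression.

Put $\Delta:=2bM|\disc B|$, and let $\chi$ be the character of $\Q(\sqrt{\disc B})$. We will call a prime $p\nmid\Delta$ \emph{split} if $\chi(p)=1$ and \emph{inert} if $\chi(p)=-1$. Fix an integer $\nu\geq0$. We say that $(m_1,\dots,m_K)$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(i)] For each $i$, some prime not dividing $\Delta$ divides $N_i$ to an odd power.
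\item[(ii)] If $p\mid\Delta$, or if $p\leq2K$ is inert, then there is $z_p\in\Z$ such that $m_i(z_p)\in B(\Lambda_p)$ and $v_p(m_i(z_p))\leq\nu$ for all $i$.
\end{enumerate}
The first condition removes finitely many square classes, which contain the spinor exceptions. The second is local solubility with bounded divisibility.

\begin{theorem}\label{GeneralThm}
Let $C\geq1$. There are effective constants $c_0,X_0>0$, depending only on $B,b,M,\nu$ and $C$, for which the following holds. Let $X\geq X_0$, and let $(m_1,\dots,m_K)$ be admissible, with
$$
1\leq K\leq\frac{c_0\log X}{\log\log X},\qquad X\leq N_i\leq CX,\qquad|a_i|\leq C\sqrt X.
$$
Then there are at least $\sqrt X(\log X)^{-5K}$ integers $z$ for which at least $c_0\sqrt K$ of the numbers $m_i(z)$ belong to $B(\Lambda)$.
\end{theorem}

We briefly describe the proof and its sources. As in the work of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} and Maynard \cite{Maynard1} on primes, we first sift all $K$ polynomials, and then count the successes for one polynomial at a time. Maynard \cite{Maynard2} applied this plan to sums of two squares at linear polynomials, finding $\gg H^{1/10}$ of them in certain intervals of length $H$, and McGrath \cite{McGrath} developed it further. Sums of two squares at one fixed quadratic polynomial are treated in \cite[Chapter 14]{FI}. Our polynomials are quadratic and their discriminants are as large as their values, so we count with theta series of weight $3/2$, uniformly in the level. Blomer and Br\"udern \cite{BB} combined such estimates with a sieve for a single equation. To pass from the number of representations to their existence, we damp the representation function by a multiplicative weight, following an idea of Hooley \cite{Hooley}. Each polynomial then succeeds on a proportion $\gg K^{-1/2}$ of the sifted set.

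\begin{remark}
The method does not tell us which of the $K$ equations are solved, so it falls short of a local-global principle for \eqref{system}. It also does not settle Kane's conjectured criterion for representing all odd integers, which requires a complete list of exceptions for three particular sums.
\end{remark}

We end with an application to rational points on fibre products of arbitrarily many conic bundles, none of whose singular fibres is rational.

\begin{theorem}\label{RationalThm}
There is an absolute constant $c>0$ with the following property. Let $K\geq2$, and let $e_1,\dots,e_K$ be positive integers congruent to $3$ modulo $8$, with $\max e_i\leq2\min e_i$. Then there are a set $I$ of at least $c\sqrt{K/\log K}$ indices and infinitely many $t\in\Q$ such that $e_i-t^2$ is a sum of two rational squares for every $i\in I$.
\end{theorem}

All implied constants below are effective. They may depend on $B,b,M,\nu$ and $C$, but never on $K$.

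\section{Distribution of $z$}\label{DistSection}

We will begin with a single polynomial $m(z)=N-b(Mz+a)^2$, where $N>0$ satisfies (i). Put $r(n):=\#\{v\in\Lambda:B(v)=n\}$, and for nonzero $n\in\Z_p$ let
$$
\sigma_p(n):=\lim_{j\to\infty}p^j\vol\{v\in\Lambda_p:B(v)\equiv n\ (\mathrm{mod}\ p^j)\},
$$
where $\Z_p$ has volume $1$. This density is positive exactly when $n\in B(\Lambda_p)$. For $p\nmid\Delta$ it is given by the standard formula
\begin{equation}\label{sigma}
\sigma_p(n)=\Big(1-\frac{\chi(p)}p\Big)\sum_{j=0}^{v_p(n)}\chi(p)^j.
\end{equation}
Note that (i) implies $m(z)\neq0$ for $z\in\Z$.

\begin{proposition}\label{LevelProp}
There are an absolute constant $A$ and a constant $\gamma=\gamma(B,b,M)>0$ such that, for all $q\geq1$ and $z_0\in\Z$,
$$
\sum_{z\equiv z_0\ (\mathrm{mod}\ q)}r(m(z))
=\gamma\sqrt N\prod_p\int_{z_0+q\Z_p}\sigma_p(m(z))\,dz+O\big(q^AN^{15/32}\big).
$$
The product is taken in order of increasing $p$.
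\end{proposition}

We must allow $N$ to be highly divisible by the primes of $q$, so we first put the known bounds for Fourier coefficients into a suitable form. For a cusp form $g=\sum a(n)e(n\tau)$ of weight $\kappa$, write
$$
\|g\|:=\sup_\tau\,(\im\tau)^{\kappa/2}|g(\tau)|.
$$
Throughout, the level $L$ is divisible by $4$ and the exponents $O(1)$ are absolute. The Petersson norm is at most $L^{O(1)}\|g\|$. Let $U$ be the space spanned by the unary theta series of weight $3/2$. We will use the following three facts.

\begin{enumerate}
\item[(a)] If $g\in S_{3/2}(\Gamma_0(L),\xi)$ and $t$ is squarefree, then $a(t)\ll L^{O(1)}\|g\|t^{15/32}$. This is a weak form of the bound of Iwaniec \cite{Iwaniec} and Duke \cite{Duke}. For uniformity in the level see \cite{BH}. (The component in $U$ contributes only when $t\leq L$, where the bound is trivial.)
\item[(b)] If $F\in S_2(\Gamma_0(L),\xi)$, then its $f$-th coefficient is $\ll L^{O(1)}\|F\|f^{2/3}$. This follows from Deligne's bound \cite{Deligne}; see \cite{SPY}.
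\item[(c)] If $g\in S_{3/2}(\Gamma_0(L),\xi)$ is orthogonal to $U$ and $t$ is squarefree, then
$$
A_t(f):=\sum_{d\mid f}\xi(d)\Big(\frac{-t}d\Big)a(tf^2/d^2)
$$
is the $f$-th coefficient of a form $F_t\in S_2(\Gamma_0(L),\xi^2)$. This is the Shimura lift \cite{Shimura1,Cipra}.
\end{enumerate}

\begin{lemma}\label{NormLemma}
Let $\kappa\in\{3/2,2\}$ and $g\in S_\kappa(\Gamma_1(L))$. Then $a(n)\ll\|g\|n^{\kappa/2}$ and
$$
\|g\|\ll L^{O(1)}\max_{n\leq L^{O(1)}}|a(n)|.
$$
\end{lemma}

\begin{proof}
The first bound follows by integrating along $\im\tau=1/n$. In the same way, for $\alpha\in SL_2(\Z)$ the form $g|\alpha$ has an expansion in $e(\lambda\tau)$, with $0<\lambda\in\frac1{4L}\Z$, whose coefficients are $\ll\|g\|\lambda^{\kappa/2}$. Hence, if $g\neq0$, the supremum defining $\|g\|$ is attained at a point $\alpha\tau$, where $\tau$ lies in the standard fundamental domain and $\im\tau\ll L$. Multiplying $\alpha$ on the left by an element of $\Gamma_1(L)$, we may assume that its lower left entry is $O(L)$ and its lower right entry is $O(L^2)$. Then $y:=\im\alpha\tau$ satisfies $L^{-4}\ll y\ll L$, and
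$$
\|g\|\leq y^{\kappa/2}\sum_{n\geq1}|a(n)|e^{-2\pi ny}.
$$
By the first bound, the terms in which $n$ exceeds a large constant times $L^5$ contribute at most $\|g\|/2$.
\end{proof}

\begin{lemma}\label{CuspLemma}
If $g\in S_{3/2}(\Gamma_1(L))$ is orthogonal to $U$, then $a(n)\ll L^{O(1)}\|g\|n^{15/32}$ for every $n\geq1$.
\end{lemma}

\begin{proof}
Projection to a Nebentypus does not increase $\|g\|$ and preserves orthogonality to $U$. We may thus assume that $g\in S_{3/2}(\Gamma_0(L),\xi)$ and $\|g\|=1$. For $f\geq1$, the series $\sum_na(f^2n)e(n\tau)$ is a cusp form of level $Lf^2$, and its norm is $\ll(Lf)^{O(1)}$ by Lemma \ref{NormLemma}. For squarefree $t$, fact (a) therefore gives
$$
a(tf^2)\ll(Lf)^{O(1)}t^{15/32}.
$$
Using this for $f\leq L^{O(1)}$ and applying Lemma \ref{NormLemma} to $F_t$, we obtain $\|F_t\|\ll L^{O(1)}t^{15/32}$. Now (b) and M\"obius inversion in (c) give
$$
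a(tf^2)\ll L^{O(1)}t^{15/32}f^{3/4}
$$
for all $f$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LevelProp}]
The sum is the $N$-th coefficient of the theta series $\theta$ of the form $B(v)+bZ^2$ on the coset $\Lambda\times(Mz_0+a+Mq\Z)$. This has weight $3/2$ on $\Gamma_1(L)$ for some $L\ll q^2$. Let $\theta_{\rm spn}$ and $\theta_{\rm gen}$ be the weighted averages over the proper spinor genus and the proper genus of the coset. By Siegel's formula for cosets (see \cite{Shimura2}), the $N$-th coefficient of $\theta_{\rm gen}$ is the product of the local densities. Integrating over $v$ first gives the stated main term.

Kane and Kim \cite{KK} have shown that $\theta-\theta_{\rm spn}$ is a cusp form orthogonal to $U$. Each coset in the genus lies in a positive ternary lattice with integer values, and so has $O(n^{3/2})$ vectors of value at most $n$. Lemma \ref{NormLemma} then gives $\|\theta-\theta_{\rm spn}\|\ll L^{O(1)}$, and Lemma \ref{CuspLemma} gives the stated error term.

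It remains to see that $\theta_{\rm spn}$ and $\theta_{\rm gen}$ have the same $N$-th coefficient. We use the argument of Kneser \cite{Kneser}. The characters of the group of proper spinor genera are quadratic id\`ele class characters $\epsilon$ which are trivial on the spinor norms of the local stabilizers of the coset. We may assume that some rational vector has value $N$, since otherwise both coefficients vanish. Let $T$ be its stabilizer in the special orthogonal group. On unfolding, the $N$-th coefficient of the genus average twisted by $\epsilon$ has as a factor the integral of $\epsilon$, composed with the spinor norm, over $T(\Q)\backslash T(\mathbb A)$. The spinor norms of $T$ are the norms from $E:=\Q(\sqrt{bN\disc B})$. Hence this factor vanishes unless $\epsilon$ is trivial or is the character of $E$.

For $p\nmid\Delta$, even if $p\mid q$, the local stabilizer contains the rotations of the unimodular plane $(\Z_p^2,B)$. Their spinor norms include all units \cite[92:5]{OMeara}, so every $\epsilon$ is unramified at $p$. By (i), the field $E$ is ramified at some such $p$. Therefore only the trivial character contributes.
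\end{proof}

We will also need to know the size of $\beta_p:=\int_{\Z_p}\sigma_p(m(z))\,dz$. For $p\nmid\Delta$ and $j\geq1$, counting square roots modulo $p^j$ gives
\begin{equation}\label{roots}
\vol\{z\in\Z_p:p^j\mid m(z)\}\leq2p^{-\lceil j/2\rceil}.
\end{equation}
Together with \eqref{sigma}, this shows that $\beta_p>0$ and $\beta_p=1+O(1/p)$. If also $p\nmid N$, then counting solutions modulo $p$ gives
\begin{equation}\label{beta}
\beta_p=1+\frac{\psi(p)}p,\qquad\psi(p):=\chi(p)\Big(\frac{bN}p\Big).
\end{equation}
By (i), both $\psi$ and $\chi\psi$ are nonprincipal characters, of modulus $O(N)$. If $\xi$ is either one and $N\leq CX$, then the zero-free half-plane \cite{QRH} and the explicit formula give $\sum_{p\leq u}\xi(p)\log p\ll u^{7/8}\log^2(Xu)$. Partial summation yields
\begin{equation}\label{mertens}
\sum_{u\leq p<u'}\frac{\xi(p)}p\ll1\qquad\text{for }(\log X)^{100}\leq u\leq u'\leq\infty.
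\end{equation}
This is our only use of \cite{QRH}.

\section{Existence of a common $z$}\label{CommonSection}

We will use the fundamental lemma of the sieve in the following form, in which the dependence on the dimension is important.

\begin{lemma}\label{SieveLemma}
There is an absolute constant $C_1$ with the following property. Let $k\geq1$ and $u\geq2$, and let $\mathcal R$ be a set of primes less than $u$. There are weights $|\lambda_d^\pm|\leq1$, supported on squarefree products $d\leq u^{C_1k}$ of primes in $\mathcal R$, such that for all numbers $g_p\in[0,1]$,
$$
\sum_d\lambda_d^-\prod_{p\mid d}(1-g_p)\leq\prod_{p\in\mathcal R}g_p\leq\sum_d\lambda_d^+\prod_{p\mid d}(1-g_p).
$$
If $g_p\geq(1-1/p)^k$ for all $p\in\mathcal R$, then both sums lie between $0.99\prod g_p$ and $1.01\prod g_p$.
\end{lemma}

\begin{proof}
Take the weights of the $\beta$-sieve of dimension $k$ and level $u^s$. The inequalities hold when each $g_p$ is $0$ or $1$, and hence in general, because each expression is affine in each $g_p$. Under the last hypothesis, Mertens' theorem gives
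$$
\prod_{w\leq p<w',\ p\in\mathcal R}g_p^{-1}\leq C_0^k\Big(\frac{\log w'}{\log w}\Big)^k\qquad(2\leq w<w')
$$
with $C_0$ absolute. By \cite[Lemma 6.8]{FI}, the relative error is then at most $e^{9k-s}C_0^{10k}$ for $s\geq9k+1$. We take $s=C_1k$ with $C_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GeneralThm}]
Let $\eta>0$ be a small absolute constant, to be chosen below, and put
$$
Y:=X^\eta,\qquad y:=Y^{1/K}.
$$
We take $c_0\leq\eta/100$, so that $y\geq(\log X)^{100}$.

We will first deal with the small primes. Let $\cW$ consist of the primes dividing $\Delta$ and the inert primes $p\leq4K$. An integer $z_p$ as in (ii) exists for each $p\in\cW$, since for inert $p>2K$ we can make every $m_i(z_p)$ a unit. Put $W:=M\prod_{p\in\cW}p^{\nu+3}$, and choose $z_0\equiv z_p\pmod{p^{v_p(W)}}$ for all $p\in\cW$. If $z\in z_0+W\Z_p$, then $m_i(z)/m_i(z_p)$ is the square of a unit in $1+M\Z_p$. Multiplication by this unit preserves $\Lambda_p$, so $\sigma_p(m_i(z))=\sigma_p(m_i(z_p))$. For $p\mid\Delta$ the same observation shows that $\sigma_p$ takes finitely many values on numbers of valuation at most $\nu$. Hence, on $z_0+W\Z_p$,
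\begin{equation}\label{small}
\sigma_p(m_i(z))\gg1\ \text{ if }p\mid\Delta,\qquad
\sigma_p(m_i(z))=1+\frac1p\ \text{ if }p\in\cW\text{ is inert}.
\end{equation}

Next we sift all $K$ polynomials by the set $\cP$ of inert primes $4K<p<y$. For $p\in\cP$, let $g_p(z)$ be the indicator function of $p\nmid m_1(z)\cdots m_K(z)$, and let $\omega(p)\leq2K$ be the number of excluded classes modulo $p$. Put
$$
G_1(z):=\prod_{p\in\cP}g_p(z),\qquad V:=\prod_{p\in\cP}\Big(1-\frac{\omega(p)}p\Big),\qquad R:=\frac{V\sqrt X}W.
$$
Since $p>4K$, we have
\begin{equation}\label{dimension}
1-\omega(p)/p\geq(1-1/p)^{4K}.
\end{equation}
Thus $V\geq e^{-O(K)}(\log X)^{-4K}$, while $W\leq e^{O(K)}$. As $Y\geq(\log X)^{100K}$, for large $X$ we obtain
\begin{equation}\label{Rsize}
W\leq Y,\qquad R\geq e^{-O(K)}\sqrt X(\log X)^{-4K}\geq\sqrt X/Y.
\end{equation}
Every $z$ at which some $m_i(z)$ is positive satisfies $|z|\leq C'\sqrt X$, for a constant $C'$. Let
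$$
\cA:=\{z\in\Z:|z|\leq C'\sqrt X,\ z\equiv z_0\ (\mathrm{mod}\ W),\ G_1(z)=1\}.
$$
Lemma \ref{SieveLemma}, with $k=4K$ and $u=y$, gives functions $G_1^-\leq G_1\leq G_1^+$ whose weights are supported on $d\leq Y^{4C_1}$. Summing $G_1^+$ over the progression, we find for small $\eta$ that
\begin{equation}\label{upper}
\#\cA\ll R+Y^{8C_1}\ll R.
\end{equation}

We claim that, for each $i$,
\begin{equation}\label{lower}
\#\{z\in\cA:m_i(z)\in B(\Lambda)\}\gg R/\sqrt K.
\end{equation}
Fix $i$, and use the notation of Section \ref{DistSection} for $m=m_i$ and $N=N_i$. Let $\cQ$ be the set of split primes $p<Y$. For $p\in\cQ$ define
$$
g_p(z):=\begin{cases}\big(1+v_p(m(z))\big)^{-1}&\text{if }v_p(m(z))\leq2,\\0&\text{otherwise,}\end{cases}
$$
which depends only on $z$ modulo $p^3$, and put $G_2:=\prod_{p\in\cQ}g_p$. Counting ideals in $\Q(\sqrt{\disc B})$ gives $r(n)\ll\prod_{\chi(p)=1}(1+v_p(n))$ for $n\geq1$. Take $n=m(z)$ with $z\in\cA$. The primes dividing $\Delta$ contribute $O(1)$ to this product, and the primes $p\geq Y$ contribute at most $2^{2/\eta}$. Hence $r(m(z))G_2(z)\ll1$, and \eqref{lower} will follow from
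\begin{equation}\label{Sigma}
\Sigma:=\sum_{z\equiv z_0\ (\mathrm{mod}\ W)}r(m(z))G_1(z)G_2(z)\gg R/\sqrt K.
\end{equation}

For $p\in\cP\cup\cQ$, let $J_p:=\int_{\Z_p}\sigma_p(m(z))g_p(z)\,dz$. Then $J_p/\beta_p$ is the mean of $g_p$ for the probability measure $\beta_p^{-1}\sigma_p(m(z))\,dz$. By \eqref{sigma} and \eqref{roots},
\begin{equation}\label{Jp}
\begin{aligned}
J_p&=(1+1/p)(1-\omega(p)/p)&&\text{for }p\in\cP,\\
J_p&\geq(1-1/p)(1-2/p^2)&&\text{for }p\in\cQ.
\end{aligned}
\end{equation}
For $p\in\cP$ we have $\beta_p\leq1+1/p$, so $J_p/\beta_p\geq(1-1/p)^{4K}$ by \eqref{dimension}. For $p\in\cQ$ we have $J_p/\beta_p\geq(1-1/p)^{k_0}$ with an absolute $k_0\geq4$. Lemma \ref{SieveLemma}, with $k=k_0$ and $u=Y$, gives functions $G_2^-\leq G_2\leq G_2^+$. All four systems of weights are supported on $d\leq D:=Y^{C_1k_0}$. Since $G_1$ and $G_2$ are nonnegative, we have the vector sieve inequality
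$$
G_1G_2\geq G_1^-G_2^++G_1^+G_2^--G_1^+G_2^+.
$$

We insert this into $\Sigma$ and expand. There are at most $3D^2$ terms. In each of them $r(m(z))$ is multiplied by a function bounded by $1$ with a period $q\leq WD^4$, so we may apply Proposition \ref{LevelProp} to each class modulo $q$. The sets $\cW$, $\cP$ and $\cQ$ are disjoint. In the main terms, each $g_p(z)$ is therefore replaced by its mean $J_p/\beta_p$. The last part of Lemma \ref{SieveLemma} and the inequality $2(0.99)-(1.01)^2>\frac12$ now give
\begin{equation}\label{mainterm}
\begin{aligned}
\Sigma\geq{}&\frac\gamma2\sqrt N\prod_{p\in\cW}\int_{z_0+W\Z_p}\sigma_p(m(z))\,dz
\prod_{p\in\cP\cup\cQ}J_p\ \prod_p{}^{'}\beta_p\\
&-O\big(D^2(WD^4)^{A+1}X^{15/32}\big),
\end{aligned}
\end{equation}
where $\prod'$ runs over the inert primes $p\geq y$ and the split primes $p\geq Y$. The primes $p\geq y$ dividing $N$ have reciprocal sum $O(1)$. Thus \eqref{beta} and \eqref{mertens} show that
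$$
\log\prod_p{}^{'}\beta_p=\frac12\sum_{y\leq p<Y}\frac{\psi(p)-\chi\psi(p)}p+\sum_{p\geq Y}\frac{\psi(p)}p+O(1)=O(1).
$$
By \eqref{small}, \eqref{Jp} and Mertens' theorem for the fixed character $\chi$, the first term in \eqref{mainterm} is
$$
\gg R\prod_{\substack{p<y\\p\text{ inert}}}\Big(1+\frac1p\Big)\prod_{\substack{p<Y\\p\text{ split}}}\Big(1-\frac1p\Big)
\gg R\Big(\frac{\log y}{\log Y}\Big)^{1/2}=\frac R{\sqrt K}.
$$
By \eqref{Rsize} we have $R/\sqrt K\geq X^{1/2-2\eta}$, while the error term is $O(X^{15/32+C_2\eta})$ with $C_2$ absolute. Choosing $\eta$ so that also $(C_2+2)\eta<1/32$, we obtain \eqref{Sigma}, and hence \eqref{lower}.

Finally, let $s(z)$ be the number of $i$ with $m_i(z)\in B(\Lambda)$. Summing \eqref{lower} over $i$ gives $\sum_{z\in\cA}s(z)\gg R\sqrt K$. If $c_0$ is small enough, then by \eqref{upper} the $z$ with $s(z)<c_0\sqrt K$ account for at most half of this sum. Since $s(z)\leq K$, there are $\gg R/\sqrt K$ integers $z$ with $s(z)\geq c_0\sqrt K$. By \eqref{Rsize}, their number is at least $\sqrt X(\log X)^{-5K}$ when $X$ is large.
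\end{proof}

\begin{remark}\label{OneRemark}
When $K=1$, we have $W\ll1$ and $\omega(p)=1+\chi\psi(p)$. Using $\omega(p)\leq2$ below $(\log X)^{100}$, and \eqref{mertens} above it, we find that
$$
V\gg\frac1{\log\log X}\Big(\frac{\log\log X}{\log X}\Big)^{1/2}.
$$
Thus, by \eqref{lower}, there are $\gg\sqrt X(\log X\log\log X)^{-1/2}$ integers $z$ with $m_1(z)\in B(\Lambda)$.
\end{remark}

\section{Removing the local conditions}

We now return to $T_x+T_y+T_z$. All constants in this section are absolute.

\begin{proposition}\label{GaussProp}
Let $X$ be sufficiently large and let $K\geq2$. For $1\leq i\leq K$, let $n_i\in[X,3X]$ and $|h_i|\leq\sqrt X$ be integers. Then there is an integer $z$ such that $n_i-T_{z+h_i}$ is a sum of two triangular numbers for $\gg\sqrt{K/\log K}$ indices $i$. If $K\leq\log X$, there are at least $\sqrt X(\log X)^{-5K}$ such $z$.
\end{proposition}

\begin{proof}
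Let $B$ be the sum of two squares, and take $b=1$, $M=2$, $\Lambda=(1,1)+2\Z^2$, $\nu=1$ and $C=27$. With $N_i=8n_i+3$ and $a_i=2h_i+1$, we have
$$
m_i(z)=8(n_i-T_{z+h_i})+2.
$$
This lies in $B(\Lambda)$ if and only if $n_i-T_{z+h_i}$ is a sum of two triangular numbers. Here $\Delta$ is a power of $2$. Condition (i) holds because $N_i$ is odd and is not a square. Condition (ii) holds at $p=2$ for every $z$, because $m_i(z)-1\equiv1\pmod8$ is the square of a $2$-adic unit.

Suppose first that $K\leq\log X$. For each prime $p\leq2K$ with $p\equiv3\pmod4$, choose $z_p$ modulo $p$ uniformly and independently. Keep the index $i$ if $p\nmid m_i(z_p)$ for all these $p$. Each index is kept with probability at least
$$
\prod_{\substack{p\leq2K\\p\equiv3\ (\mathrm{mod}\ 4)}}\Big(1-\frac2p\Big)\gg\frac1{\log K},
$$
and any collection of kept indices gives an admissible tuple. Hence, for a small constant $c_1>0$, there is an admissible subtuple of length $K':=\lceil c_1K/\log K\rceil$. If $c_1$ is small enough and $X$ is large, then $K'\leq c_0\log X/\log\log X$. Theorem \ref{GeneralThm} now gives both assertions.

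Suppose next that $K>\log X$. Each $m_i$ is admissible by itself. By Remark \ref{OneRemark}, averaging over the $O(\sqrt X)$ possible values of $z$ yields one which serves for
$$
\gg\frac K{\sqrt{\log X\log\log X}}\geq\sqrt{\frac K{\log K}}
$$
indices.
\end{proof}

\begin{proof}[Proof of Theorems \ref{SetThm} and \ref{GapThm}]
For Theorem \ref{SetThm}, apply Proposition \ref{GaussProp} with the $n_i$ running through $S$ and $h_i=0$. For Theorem \ref{GapThm}, take $X=n$, $K=H$, $n_i=n$ and $h_i=i$. This proves both theorems when $X$ exceeds an effective absolute bound. Below that bound $K$ is bounded as well. Gauss's theorem then supplies one representation, which is enough after decreasing $c$.
\end{proof}

We finish with the application to rational points.

\begin{proof}[Proof of Theorem \ref{RationalThm}]
Let $w$ be a large odd integer. Apply Proposition \ref{GaussProp} with $n_i=(e_iw^2-3)/8$, $h_i=0$ and $X=\min n_i$. If $n_i=T_x+T_y+T_z$, then $t=(2z+1)/w$ satisfies
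$$
e_i-t^2=\Big(\frac{2x+1}w\Big)^2+\Big(\frac{2y+1}w\Big)^2.
$$
We obtain at least $\sqrt X(\log X)^{-5K}$ distinct rational numbers $t$, each of which serves for $\gg\sqrt{K/\log K}$ indices. This count tends to infinity with $w$. There are only finitely many sets of indices, so one of them occurs for infinitely many $t$.
\end{proof}

\end{document}
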